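\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[On Weisfeiler's theorem]{On Weisfeiler's theorem on the normalizers of unipotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in every characteristic, that a unipotent subgroup of a
reductive group has parabolic normalizer if it is the unipotent radical of that
normalizer. Unlike the proofs of B. Weisfeiler and of A. Borel and J. Tits, it
needs no structure theory of the normalizer or of parabolic subgroups. It
combines the Bruhat decomposition with a shortest vector argument whose idea
comes from G. Kempf, G. Rousseau and W. Hesselink, and it uses no result of
invariant theory.
\end{abstract}

\maketitle

The theorem below was proposed by I.I. Pyatetskii--Shapiro and proved by
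Weisfeiler \cite{W}, and later by Borel and Tits \cite{BT}. As usual, an
algebraic group is identified with its points over an algebraically closed
extension of the ground field. Its unipotent radical $R_u$ (called the nilpotent
radical in \cite{W}) is its largest closed connected normal unipotent subgroup.

\begin{thm}
Let $G$ be a connected reductive group, for instance a semisimple one, over any
field. Let $H$ be a unipotent subgroup of $G$, and $N=N_G(H)$. If $R_u(N)=H$,
then $N$ is parabolic.
\end{thm}

Fix a Borel subgroup $B=TU$ of $G$, where $T$ is a maximal torus and $U=R_u(B)$,
and put $W=N_G(T)/T$. We use two facts on the structure of $G$: the group $U$ is
generated by the positive root subgroups, and $G=BN_G(T)B$ (\cite{Hu}, 28.1 and
28.3).

\begin{lem}
Let $H$ be any subgroup of a conjugate of $U$. Then $H$ lies in a closed
unipotent subgroup $K$ of $G$ which is normalized both by $N_G(H)$ and by a Borel
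subgroup of $G$.
\end{lem}

\begin{proof}
Realize $G$ as a closed subgroup of $GL_d$. Let $\bigoplus A_\chi$ be the weight
decomposition of the algebra of $d\times d$ matrices under conjugation by $T$, so
that $A_\chi A_\psi\subset A_{\chi+\psi}$. The weights form a finite subset of
$E=X(T)\otimes\mathbb R$, which we equip with a $W$--invariant scalar product.
For $x\in E$ put
\[
A(x)=\bigoplus_{(\chi,x)\ge1}A_\chi,\qquad U(x)=G\cap\bigl(1+A(x)\bigr).
\]
As $A(x)$ is a nilpotent algebra, $U(x)$ is a closed unipotent group. It has the
following properties.
\begin{enumerate}
\item[(a)] $nU(x)n^{-1}=U(wx)$ if $n\in N_G(T)$ represents $w\in W$.
\item[(b)] $U(x)\cap U(y)\subset U\bigl(\frac{x+y}2\bigr)$.
\item[(c)] $U(y)\subset U(x)$ for all $y$ sufficiently near $x$.
\item[(d)] If $x$ is dominant, that is, $(\alpha,x)\ge0$ for all roots
$\alpha>0$, then $B$ normalizes $U(x)$. If $(\alpha,x)\ge1$ for all $\alpha>0$,
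then $U\subset U(x)$.
\end{enumerate}
The first three are read off from the inequalities defining $A(x)$. For (d),
write a positive root subgroup as $u_\alpha(c)=1+ca_1+\dots+c^ra_r$. The relation
$tu_\alpha(c)t^{-1}=u_\alpha(\alpha(t)c)$ gives $a_m\in A_{m\alpha}$. So in the
first case $A(x)$ is stable under left and right multiplication by $u_\alpha(c)$
and by $T\subset A_0$, and in the second case $u_\alpha(c)\in U(x)$.

Let $C$ be the set of $x\in E$ such that $U(x)$ contains a $G$--conjugate of $H$.
It is nonempty by (d), closed by (c), and $W$--stable by (a). Hence it contains a
shortest vector $x$, which we may take dominant. Then $B$ normalizes $K=U(x)$.
Replacing $H$ by a conjugate, we may assume that $H\subset K$.

Let $g\in N_G(H)$. Write $g=bnb'$, where $b,b'\in B$ and $n\in N_G(T)$ represents
$w\in W$. The group $b^{-1}Hb$ lies in $U(x)$. It equals
$n(b'Hb'^{-1})n^{-1}$, so it also lies in $U(wx)$. By (b),
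\[
\frac{x+wx}{2}\in C.
\]
Since $|wx|=|x|$, this vector would be shorter than $x$ if $wx\ne x$. Thus
$wx=x$. So $b$, $n$ and $b'$ all normalize $K$, and therefore $g$ does.
\end{proof}

\begin{proof}[Proof of the Theorem]
The group $H=R_u(N)$ is connected and unipotent, so it lies in a conjugate of
$U$. Take $K$ as in the Lemma. Let $K_0\supset H$ be its identity component, and
put $K_{s+1}=[K_s,K_0]$. These groups are closed, connected, unipotent and
normalized by $N$, and they are trivial for large $s$.

Suppose that $K_{s+1}\subset H$. Then $[K_s,H]\subset H$, so $K_s\subset N$. Being
normal in $N$, the group $K_s$ lies in $R_u(N)=H$. By descending induction,
$K_0=H$. A Borel subgroup normalizing $K$ also normalizes $K_0$, and so is
contained in $N$.
\end{proof}

\bigskip

\noindent\emph{Remark on earlier proofs.}
The proof in \cite{W}, like that of Borel and Tits (see also \cite{Hu}, 30.3),
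goes through the structure of $N$. One chooses opposite Borel subgroups of the
reductive group $N^\circ/H$ and extends their preimages to Borel subgroups of
$G$. The Bruhat lemma and the normalizer argument for nilpotent groups then show
that $N$ contains a maximal torus of $G$. Next one decomposes $H$ into root
subgroups, and a further argument with roots and standard parabolic subgroups
identifies $N$. Of these steps we keep only the Bruhat decomposition and the
normalizer argument. The latter is our final induction, which is adapted from the
lemma of \cite{W}.

Another known way to place $N_G(H)$ in a parabolic subgroup is the theory of
optimal destabilizing cocharacters of Kempf \cite{K}, Rousseau \cite{R} and
Hesselink \cite{H1}. See \cite{BMRT} and \cite{M}, \S5, for subgroups, and
\cite{J} for the Lie algebra analogue of the Theorem. Our Lemma can be deduced
from that theory, as well as from \cite{BT}. The idea of minimizing an invariant
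norm and using its convexity belongs to that theory, and the spaces $A(x)$ are
modelled on Hesselink's saturations \cite{H2} (see also \cite{CP}). What this note
adds is a direct argument in place of the theory. We do not introduce the
numerical function of instability, prove that the optimum is rational, construct
the parabolic subgroup of a cocharacter, or compare optimal cocharacters in
different tori. Since $x$ may be any real vector, its existence follows from (c),
and the required invariance follows from (b).

\bigskip

\noindent\emph{Remark on connectedness.}
The Theorem remains true if the radical is not required to be connected, that is,
if $H$ is a closed unipotent subgroup containing every normal unipotent subgroup
of $N$. The same induction applies with $K_0=K$, once we know that $H$ lies in a
Borel subgroup. This also follows from the Lemma. Recall that closed subgroups of
$G$ containing a Borel subgroup are connected, and that a connected group is the
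union of its Borel subgroups (\cite{Hu}, 23.1 and 22.2).

Let $M$ be maximal among the groups between $H^\circ$ and $H$ that lie in a Borel
subgroup of $G$. If $M\ne H$, then some $h\in H\setminus M$ normalizes $M$,
because $H$ is nilpotent. Apply the Lemma to $M$, obtaining a group $K'$. Its
normalizer is parabolic and contains $h$, so $h$ lies in a Borel subgroup $B'$ of
$G$ that normalizes $K'$. The closed solvable group $K'B'$ contains $B'$, hence is
connected and equals $B'$. Thus $\langle M,h\rangle\subset B'$, contrary to the
choice of $M$.

\end{document}
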